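\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{\bf Hahn's problem for an arbitrary\\ umbral derivative}
\author{Claude}
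\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ denote a linear transformation of $\C[x]$ such that $D1=0$ and $Dx^k=\mu_kx^{k-1}$ for $k\geq 1$, where the $\mu_k$ are arbitrary nonzero scalars. A regular linear functional $\sigma$ on $\C[x]$ is called {\it $D$-classical} whenever $D$ sends its orthogonal polynomials to another sequence of orthogonal polynomials. Hahn determined these functionals for the derivative and the $q$-derivative. Zhedanov considered a general $D$ and found an elliptic example. We obtain two classification results. The first is that every positive-definite $D$-classical functional belongs, together with $D$, to one of seven explicit families. Here nothing is assumed about $D$. The second is that the same families contain all the regular $D$-classical functionals, provided that no value occurs infinitely often among the ratios $\mu_{2j}/\mu_{2j+1}$. Conversely, every nondegenerate member of each family is $D$-classical.
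\end{abstract}

\section{Introduction}

All scalars in this paper are complex. The word {\it large} means sufficiently large.

We first recall some terms concerning orthogonal polynomials \cite{Chi}. Let $\sigma$ denote a linear functional on $\C[x]$, with moments $g_k=\sigma(x^k)$. Call $\sigma$ {\it regular} whenever $\det(g_{i+j})_{i,j=0}^m\neq0$ for $m\geq0$. In this case there are unique monic polynomials $p_n$ of degree $n$ such that $\sigma(p_mp_n)$ is nonzero exactly when $m=n$. Call $\sigma$ {\it positive-definite} whenever it is given by a positive measure on the real line with infinite support.

\begin{definition}\cite{Zhe}\label{def:main}
An {\it umbral derivative} is a linear transformation $D$ of $\C[x]$ such that $Dx^k=\mu_kx^{k-1}$ for $k\geq 0$, where $\mu_0=0$ and $\mu_k\neq0$ for $k\geq1$. A regular functional $\sigma$ is {\it $D$-classical} whenever the polynomials
\[
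\tilde p_n=Dp_{n+1}/\mu_{n+1}\qquad\qquad(n\geq0)
\]
are orthogonal for some regular functional.
\end{definition}

\begin{note}
We do not require $D$ to be a differential or $q$-difference operator of finite order. We also do not require the functional for the $\tilde p_n$ to be positive-definite.
\end{note}

The problem of finding the $D$-classical functionals has mostly been treated one operator at a time. Hahn solved it for the derivative \cite{Hahn35} and for the $q$-derivative \cite{Hahn49}; see \cite{KLS} for the resulting polynomials. Krall and Sheffer \cite{KS} studied the analogous question for differential operators of higher order. For the Dunkl operator, Ben Cheikh and Gaied \cite{BG} found the symmetric solutions, and Vinet and Zhedanov \cite{VZ} showed that the little $-1$ Jacobi polynomials are a nonsymmetric solution. See \cite{ES} for recent work on another particular lowering operator. Zhedanov \cite{Zhe} posed the problem for an arbitrary umbral derivative. He gave necessary and sufficient conditions on the moments, and found a solution in elliptic functions. As far as we know, those conditions have not been solved in general.

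We now state what is proved here. Define
\[
r_k=\mu_k/\mu_{k+1}\qquad\qquad(k\geq0).
\]
Call $D$ {\it nonrepeating} whenever no value occurs infinitely often among $r_0,r_2,r_4,\ldots$. In Section \ref{sec:fam} we list seven families of pairs $D,\sigma$. We show the following.
\begin{enumerate}
\item[(i)] If $\sigma$ is $D$-classical and positive-definite, then the pair is in the list.
\item[(ii)] If $\sigma$ is $D$-classical and $D$ is nonrepeating, then the pair is in the list.
\item[(iii)] Every pair in the list is $D$-classical, provided that $\sigma$ and one explicit companion functional are regular.
\end{enumerate}
These are Theorems \ref{thm:main} and \ref{thm:conv}. They settle the problem for measures on the real line. The case that we do not treat is the one in which $\sigma$ is not positive-definite and $D$ is repeating.

Our setting resembles one studied by Bockting-Conrad \cite{BC}. For a tridiagonal pair $A,A^*$ she considered two decompositions that refine one flag, an operator $\Psi$ that lowers both, and a map $\Delta$ that carries one to the other. She transported $A$ along $\Delta$, and found that the result differs from $A$ by an operator that is diagonal on the first decomposition \cite[Section 9]{BC}. She then described $\Psi$ using modules for the algebra generated by $A$. Terwilliger \cite{Ter} carried this over to pairs of Newton bases.

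In our setting the flag is given by the degree. The operator $D$ lowers the monomials, and lowers one orthogonal basis to another. We transport multiplication by $x$ along $D$. This gives two raising maps $T$ and $S$ on the cyclic module generated by the moments, and they differ by a diagonal factor: $S=rT$. We show that, apart from Hahn's case, the sequence $r$ and its shifts generate the rational functions on a curve. This curve is elliptic, a line, or a pair of lines. The moments are then found using the Riemann--Roch theorem. The use of a curve with an automorphism is modeled on \cite{ATV}. The vector bundle in the proof of Lemma \ref{lem:big} is a standard device; arguments in a similar spirit appear in \cite{BCZ}.

\section{Preliminaries}

Sequences are indexed by $k\geq0$ and multiplied entrywise. Let $T$ denote the shift, so $(Tv)_k=v_{k+1}$. A {\it germ} is a sequence taken modulo the finitely supported ones. The germs form an algebra $\G$, on which $T$ is an automorphism. We write $r'=Tr$.

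Fix a regular functional $\sigma$ with moment sequence $g$. Define
\[
M=\C[T]g,\qquad V_m={\rm Span}\{g,Tg,\ldots,T^mg\},\qquad w_n=p_n(T)g.
\]
Entry $k$ of $f(T)g$ is $\sigma(fx^k)$. The {\it degree} of $f(T)g$ is that of $f$. Let $M^0$ and $V_m^0$ consist of the elements of $M$ and $V_m$ whose entry $0$ is zero. A nonzero $T$-stable subspace of $M$ is called an {\it ideal}.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[{\rm (i)}] The first $m+1$ entries give a bijection $V_m\to\C^{m+1}$.
\item[{\rm (ii)}] $w_n(k)=0$ for $k<n$, and $w_n(n)\neq0$. Moreover $Tw_n=w_{n+1}+b_nw_n+u_nw_{n-1}$, with $w_{-1}=0$ and $u_n\neq0$ for $n\geq1$.
\item[{\rm (iii)}] No nonzero element of $M$ is killed by a nonzero polynomial in $T$. In particular $M$ embeds in $\G$.
\item[{\rm (iv)}] Each ideal $I$ has the form $\varpi(T)M$ with $\varpi\in\C[x]$, and $I+M^0=M$.
\end{enumerate}
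\end{lemma}
\begin{proof}
Parts (i), (ii) restate regularity and the three-term recurrence. By (i), $M$ is a free $\C[T]$-module of rank one. This gives (iii) and the form of $I$. If $I\subseteq M^0$ then every shift of every $v\in I$ vanishes at $0$, so $I=0$.
\end{proof}

A {\it grid} is a sequence $\{\xi_k\}_{k\in\mathbb Z}$ of one of two kinds. In the {\it multiplicative} kind $\xi_k=q^k$, where $q\neq0$ is not a root of unity. In the {\it additive} kind $\xi_k=k$. The map $\xi_k\mapsto\xi_{k+1}$ extends to a M\"obius transformation $\tau$. Every infinite orbit of a M\"obius transformation is a grid in a suitable coordinate.

The fixed points $\omega$ of $\tau$ are $0,\infty$ in the first kind and $\infty$ in the second. We use the local coordinate $t=\xi$ at $0$, and $t=1/\xi$ at $\infty$. Then $t\circ\tau\equiv q_\omega t \pmod{t^2}$. Here $q_0=q$ and $q_\infty=q^{-1}$ in the first kind, and $q_\infty=1$ in the second. A {\it linear} polynomial is a nonzero polynomial of degree at most one; the zero of a constant is understood to be $\infty$.

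\section{The raising map $S$}

Fix an umbral derivative $D$. Define the operator $S=rT$ on sequences, so $(Sv)_k=r_kv_{k+1}$. Note that $r_0=0$, and $r_k\neq0$ for $k\geq1$. Define the {\it companion} $\tilde\sigma$ of $\sigma$ by
\[
\tilde\sigma(x^{k-1})=w_1(k)/\mu_k\qquad\qquad(k\geq1).
\]
The next result is a form of the moment criterion in \cite{Zhe}.

\begin{lemma}\label{lem:crit}
The following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\sigma$ is $D$-classical.
\item[{\rm (ii)}] $SM^0\subseteq M^0$, and $S$ raises degrees on $M^0$ by exactly one.
\item[{\rm (iii)}] $SV_m^0\subseteq V_{m+1}$ for all $m$, and $\tilde\sigma$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i), and let the $\tilde p_n$ be orthogonal for $\lambda$. The functional $f\mapsto\lambda(\tilde p_nDf)$ kills $p_j$ exactly when $j\neq n+1$. So it equals $f\mapsto c_n\sigma(p_{n+1}f)$ with $c_n\neq0$. Thus $c_nw_{n+1}(k)=\mu_k\lambda(\tilde p_nx^{k-1})$ for $k\geq1$. Therefore entry $k$ of $c_nSw_{n+1}$ is $\mu_k\lambda(x\tilde p_n\,x^{k-1})$ for $k\geq 1$, and entry $0$ is zero. Expanding $x\tilde p_n$ in the $\tilde p_j$ gives (ii).

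For any $f\in\C[x]$, entry $k\geq1$ of $f(S)w_1$ is $\mu_k\tilde\sigma(fx^{k-1})$, and entry $0$ is zero. Assume (ii). For each $n$ there is $f_n$ of degree $n$ with $f_n(S)w_1=w_{n+1}$. Hence $\tilde\sigma(f_nDp)=\sigma(p_{n+1}p)$ for all $p$. So $\tilde\sigma(f_n\tilde p_j)$ is nonzero exactly when $n=j$. This gives (i) and (iii).

Assume (iii). If $Sw_n\in V_n$ for some $n\geq1$, then $V_n^0$ is $S$-stable. So $f(S)w_1=0$ for some $f\neq0$, which contradicts the regularity of $\tilde\sigma$. This gives (ii).
\end{proof}

From now until Section \ref{sec:conv}, except in Section \ref{sec:fam}, the functional $\sigma$ is assumed $D$-classical. Define $s_n$ by $Sw_n\in s_nw_{n+1}+V_n$ for $n\geq1$. We will often use that multiplication by $r$ sends $TV_{m-1}^0$, which has codimension two in $V_m$, into $V_m$.

\begin{lemma}\label{lem:level}
Suppose that $Z=\{k\,|\,r_k=c\}$ is infinite. Then $M$ contains a nonzero sequence supported on $Z$, and a nonzero sequence that vanishes on $Z$.
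\end{lemma}
\begin{proof}
Multiplication by $r-c$ sends $TV^0_{m-1}$, of dimension $m-1$, to elements of $V_m$ that vanish on $Z$. By Lemma \ref{lem:basic}(i), for large $m$ these elements form a space of dimension at most $m-2$. So the map has a nonzero kernel. Also $c\neq0$, so $(r-c)Tw_1$ is nonzero at $k=0$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $\W$ denote a subspace of $\G$ such that $T\W=\W$ and $r\W\subseteq\W$ and $\W\cap M\neq0$. Then $p(r)M\subseteq\W$ for some nonzero polynomial $p$.
\end{lemma}
\begin{proof}
Since $\W\cap M$ is an ideal, the image $N$ of $M$ in $\G/\W$ has finite dimension. The map $T$ is injective on $\G/\W$, so it is bijective on $N$. By Lemma \ref{lem:basic}(iv), $M^0$ maps onto $N$, and hence so does $TM^0$. Therefore $rN\subseteq N$. Let $p$ be the characteristic polynomial of $r$ on $N$.
\end{proof}

\section{Seven families}\label{sec:fam}

Lemma \ref{lem:crit}(ii) is unaffected if $g_k$ is replaced by $ab^kg_k$, or $r_k$ by $cr_k$, with $a,b,c\neq0$. We call these operations {\it rescalings}. The sequence $r$ determines $D$ up to a scalar.

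Below, $A,B,C$ are linear polynomials, with $A,B$ not proportional. In each recurrence we require $A(\xi_k)\neq0$ for $k\geq0$ and $B(\xi_k)\neq0$ for $k\geq1$, where $k$ is even in (V). The symbol $\br{x}$ denotes $x$, or $\sinh\eta x$, or a Weierstrass sigma function evaluated at $\eta x$. We require $\br{k}\neq0$ for integers $k\neq0$. All displayed denominators are assumed nonzero.

\begin{definition}\label{def:fam}
The pair $D,\sigma$ is {\it in the list} whenever one of the following holds after a rescaling.
\begin{enumerate}
\item[(I)] $\mu_k=\xi_k-\xi_0$, so that $D$ is a multiple of the derivative or a $q$-derivative, and $\sigma$ is one of the corresponding classical functionals of Hahn \cite{Hahn35,Hahn49}.
\item[(II)] $\displaystyle B(\xi_k)g_{k+1}=A(\xi_k)g_k$ and $\displaystyle r_k=\frac{(\xi_k-\xi_0)C(\xi_k)}{(\xi_k-\xi_{-1})A(\xi_k)}$.
\item[(III)] $\xi_k=q^k$, $A=1-a\xi$, $B=1-b\xi$, and
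\[
B(\xi_k)y_{k+1}=A(\xi_k)y_k,\qquad g=(T-q)y,\qquad
r_k=\frac{(1-q^k)(1-(a+q-1)q^k)}{(1-q^{k+1})(1-aq^k)}.
\]
\item[(IV)] $g_k=\br{k+\alpha}/\br{k+\beta}$ and $\mu_k=\br{k}/\br{k+\beta}$.
\item[(V)] $g=\pi(T)y$, where $y_k=0$ for odd $k$ and $B(\xi_k)y_{k+2}=A(\xi_k)y_k$ for even $k$. We have $r_k=\rho_0(\xi_k)$ for even $k$ and $r_k=\rho_1(\xi_k)$ for odd $k$, where
\[
\rho_0=\frac{\xi-\xi_0}{A(\xi)},\qquad\qquad\rho_1=\frac{C(\xi)}{\xi-\xi_{-1}}.
\]
The polynomial $\pi$ is
\[
\pi=\prod_\omega\prod_{i=0}^{n_\omega-1}(x-q_\omega^ic_\omega),\qquad\qquad c_\omega^2=(A/B)(\omega).
\]
Here $\omega$ runs over the fixed points, and the integers $n_\omega\geq0$ have sum at most $2$. If $n_\omega>0$, then $\omega$ is not the zero of $A$ or $B$, and $\rho_0-\rho_1$ vanishes at $\omega$ to order at least $n_\omega$.
\item[(VI)] $\br{x}$ is $x$ or $\sinh\eta x$. For even $k$, $g_k$ and $\mu_k$ are as in (IV). For odd $k$, $g_k=\mu_k=1$.
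\item[(VII)] $\br{x}=\sinh\eta x$. For even $k$, $g_k=\coth\eta(k+\beta)$ and $r_k=\br{k}/\br{k+\beta}$. For odd $k$, $g_k=1$ and $r_k=\br{k+1-\beta}/\br{k+1}$.
\end{enumerate}
\end{definition}

Family (IV) is Zhedanov's elliptic family \cite{Zhe} together with its degenerations. The functionals in (II) are those of little $q$-Jacobi type and their limits. Family (V) contains the generalized Hermite and generalized Gegenbauer functionals \cite{BG} and the little $-1$ Jacobi functional \cite{VZ}.

\section{The positive-definite case}

\begin{lemma}\label{lem:sign}
Assume that $\sigma$ is positive-definite. Then each nonzero $v\in M$ is nonzero at all large even indices, or at all large odd indices.
\end{lemma}
\begin{proof}
Write $v=f(T)g$. Taking a real or imaginary part, we may assume that $f$ is real. For $k\geq1$ we have $v_k=v_k^++(-1)^kv_k^-$, where $v_k^\pm$ is the integral of $f|x|^k$ over the half-line $\pm x>0$.

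Suppose that the signed measure $f\sigma$ is nonzero on $(0,\infty)$, and let $s\leq\infty$ be the supremum of its support. Pick $0<s'<s$ such that $f$ has no zero in $[s',s)$. On $(s',\infty)$ the measure has one sign and is nonzero. This part dominates $v_k^+$ for large $k$, so $v_k^+$ eventually has a constant nonzero sign. The same applies to $v_k^-$. The measure $f\sigma$ is nonzero on at least one half-line. So for one parity of $k$ there is no cancellation.
\end{proof}

\begin{prop}\label{prop:pos}
If $\sigma$ is positive-definite then $D$ is nonrepeating.
\end{prop}
\begin{proof}
Suppose that $Z=\{k\,|\,r_k=c\}$ contains infinitely many even integers. By Lemmas \ref{lem:level} and \ref{lem:sign}, each of $Z$ and its complement contains all large integers of one parity. So $Z$ contains all large even integers. Shift the second sequence of Lemma \ref{lem:level} by a large even amount. This gives a nonzero $v\in M$ supported on the odd integers.

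For $i\geq0$ we have $T^{2i}v\in M^0$, so $(r-c)T^{2i+1}v\in M$. This sequence is finitely supported and therefore zero. Its entry $0$ is $-cv_{2i+1}$, and $c\neq 0$. Hence $v=0$, a contradiction.
\end{proof}

From now until Section \ref{sec:conv}, we assume that $D$ is nonrepeating.

\section{Bilinear relations}

By a {\it bilinear relation} we mean an equation
\begin{equation}\label{eq:bil}
\gamma_0+\gamma_1r_k+\gamma_2r_{k+1}+\gamma_3r_kr_{k+1}=0
\end{equation}
that holds for large $k$. Call it {\it nondegenerate} whenever $\gamma_0\gamma_3\neq\gamma_1\gamma_2$.

\begin{lemma}\label{lem:bil}
A bilinear relation holds for all $k\geq0$. If $\gamma_1\neq0$ then $Sg\in V_3$.
\end{lemma}
\begin{proof}
The operator
\[
\Theta=\gamma_0T^2+\gamma_1ST+\gamma_2TS+\gamma_3S^2
\]
is $T^2$ followed by multiplication by the left-hand side of (\ref{eq:bil}). Since $w_{k+2}$ and $Tw_{k+2}$ are in $M^0$, we have $\Theta w_{k+2}\in M$. This sequence is finitely supported, so it is zero. Its entry $k$ gives (\ref{eq:bil}). Thus $\Theta=0$. If $\gamma_1\neq0$ then $\Theta w_1=0$ implies $STw_1\in V_3$. Now use $Tw_1=w_2+b_1w_1+u_1g$.
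\end{proof}

\begin{prop}\label{prop:bil}
If there is a nondegenerate bilinear relation, then {\rm (I)} or {\rm (II)} holds.
\end{prop}
\begin{proof}
First assume $\gamma_1=0$. Then $\gamma_0\mu_{k+2}+\gamma_2\mu_{k+1}+\gamma_3\mu_k=0$ for $k\geq0$, with $\gamma_0\gamma_3\neq0$. Since $\mu_k=0$ only for $k=0$, we get (I).

Next assume $\gamma_1\neq0$. Then $Sg$ is a nonzero element of $M^0$, say of degree $e$. Suppose $e\geq2$. The terms of degree $e+1$ in $\Theta g$ and $\Theta w_{e-1}$ give
\[
\gamma_2+\gamma_3s_e=0,\qquad\qquad\gamma_0+\gamma_1s_e+s_{e-1}(\gamma_2+\gamma_3s_e)=0.
\]
This contradicts nondegeneracy. So $Sg=aw_1$ with $a\neq0$, that is, $(r-a)Tg=-ab_0g$.

The sequence $r$ is an orbit of a M\"obius transformation, and is infinite since $D$ is nonrepeating. Since $r_0=0$, we have $r_k=(\xi_k-\xi_0)/A(\xi_k)$ for some grid and some linear $A$. Also $b_0\neq0$, because $Tg$ has infinite support. We get (II) with $B=(aA-\xi+\xi_0)/(ab_0)$ and $C=\xi-\xi_{-1}$. Here $B(\xi_k)\neq0$ by induction on $k$, since $g_0\neq0$.
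\end{proof}

From now until Theorem \ref{thm:main}, we assume that there is no nondegenerate bilinear relation.

\section{Frames and chains}

We will use standard facts about curves, for which see \cite[Chapter IV]{Har}.

\begin{definition}
A {\it frame} consists of the following.
\begin{enumerate}
\item[(i)] A smooth projective curve $X$ and an automorphism $\tau$ of $X$. Either $X$ is irreducible, or $X$ is a disjoint union of two lines $X_0,X_1$ that $\tau$ interchanges.
\item[(ii)] An infinite orbit $z_k=\tau^kz_0$ $(k\in\mathbb Z)$, with $z_0\in X_0$ in the second case. We view the algebra $F$ of rational functions on $X$ as a subalgebra of $\G$, via $a\mapsto (a(z_k))_k$. Thus $Ta=a\circ\tau$.
\item[(iii)] An invertible germ $\kappa$ such that $T\kappa/\kappa\in F$.
\end{enumerate}
\end{definition}

A curve of genus at least two has finitely many automorphisms. So an irreducible $X$ is a line or an elliptic curve. In the elliptic case $\tau$ is a translation and has no periodic points. On each line we choose a coordinate in which $z_k$ is the grid point $\xi_k$.

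Let $\V=F\kappa$. For $v\in\V$ we define $\ord_zv$ and $\dv v$ to be those of $v/\kappa$. For a divisor $\fd$ let
\[
L(\fd)=\{v\in\V\,|\,\ord_zv\geq-\fd(z)\text{ for all }z\},\qquad T\fd=\tau^{-1}\fd-\dv(T\kappa/\kappa).
\]
Then $TL(\fd)=L(T\fd)$ and $\deg T\fd=\deg\fd$.

\begin{definition}
A {\it chain} is a sequence of divisors $\{\fa_m\}_{m\in\mathbb Z}$, together with points $Q$ and $P_m=\tau^{-m}P_0$, such that
\begin{equation}\label{eq:chain}
\fa_m=\fa_{m-1}+P_m=T\fa_{m-1}+Q\qquad\qquad(m\in\mathbb Z).
\end{equation}
\end{definition}

Given the first equation in (\ref{eq:chain}) for all $m$, the second for one $m$ implies it for all $m$.

\begin{lemma}\label{lem:ychain}
Let $X$ consist of $s\in\{1,2\}$ lines. Let $y\in\V$ have linearly independent shifts, and assume that $y$ vanishes on $X_1$ if $s=2$. Suppose that $T^sy/y$ has degree one on the line that supports $y$. Then there is a chain with $L(\fc_m)={\rm Span}\{y,\ldots,T^my\}$ for $m\geq0$. The zero of $T^sy/y$ is $Q$, and its pole is $P_s$.
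\end{lemma}
\begin{proof}
Take $\fc_0=-\dv y$ if $s=1$, and $\fc_1=-\dv(y+Ty)$ if $s=2$. Then $T\fc_{s-1}=\fc_{s-1}+P_s-Q$, so we have a chain. Also $y\in L(\fc_0)$ and $\dim L(\fc_m)=m+1$.
\end{proof}

\begin{definition}\label{def:carry}
A frame {\it carries} $D,\sigma$ whenever $r\in F$, $M\subseteq\V$, and there exist a chain $\{\fa_m\}$ and an ideal $I=\varpi(T)M$ such that:
\begin{enumerate}
\item[(i)] $I\cap V_m=L(\fa_m)$ for large $m$;
\item[(ii)] $\varpi(0)\neq0$;
\item[(iii)] $M\cap L(\fa_m+z)\subseteq I$ for all $m$ and all $z\in X$.
\end{enumerate}
\end{definition}

In the next two sections we show that such a frame exists.

\section{Sequences of one parity}

Call a sequence {\it even} (resp. {\it odd}) whenever it is supported on the even (resp. odd) integers. In this section we assume that $M$ contains a nonzero even or odd sequence. The even and odd elements of $M$ then span an ideal; let $h$ denote a generator.

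\begin{lemma}\label{lem:even}
The sequence $h$ is even and $h_0\neq0$.
\end{lemma}
\begin{proof}
Multiplication by $(-1)^k$ is an involution of the ideal that anticommutes with $T$. It sends $h$ to some $f(T)h$, and $f(x)f(-x)=1$. So $h$ is even or odd.

Let $d$ be the degree of $h$. The intersection of the ideal with $M^0$ is spanned by even and odd sequences, so it is $S$-stable. Its elements have all the degrees $d,d+1,\ldots$ but one. Since $S$ raises degrees by one, the missing degree is $d$. So $h_0\neq0$.
\end{proof}

\begin{prop}\label{prop:lines}
The pair $D,\sigma$ is carried by a frame with two lines. The function $r$ has degree one on $X_0$, and degree at most one on $X_1$.
\end{prop}
\begin{proof}
Comparing parities and degrees, there are scalars such that
\[
STh=aT^2h+bh,\qquad S^2Th=a'T^3h+b'Th,\qquad ST^3h=a''T^4h+b''T^2h+c''h.
\]
The first equation reads $(r_{2j}-a)h_{2j+2}=bh_{2j}$. Since $D$ is nonrepeating and $h$ has infinite support, $b\neq0$. So every $h_{2j}$ is nonzero. Put $\zeta_j=h_{2j}/h_{2j+2}$. The three equations become
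\[
r_{2j}=a+b\zeta_j,\qquad r_{2j-1}=\frac{a'+b'\zeta_j}{a+b\zeta_j}\quad(j\geq1),\qquad
\zeta_{j+1}(b''+c''\zeta_j)=a-a''+b\zeta_j.
\]
The sequence $\zeta$ takes no value infinitely often. So the polynomials $b''+c''\zeta$ and $a-a''+b\zeta$ are linearly independent. Thus $\zeta$ is an infinite orbit of a M\"obius transformation, and $\zeta_j$ is a M\"obius function of $\xi_{2j}$ for some grid. We obtain a frame with two lines and $\kappa=h+Th$, in which $r$ has the stated degrees.

By Lemma \ref{lem:span}, $p(r)M\subseteq\V$ for some $p\neq0$. The function $p(r)$ is invertible on $X_0$. So the even part of each $v\in M$ lies in $\V$. Applying this to $Tv$, so does the odd part. Hence $M\subseteq\V$.

Write $h=T^\ell\varpi(T)g$ with $\varpi(0)\neq0$, and let $I=\varpi(T)M$. Apply $T^{-\ell}$ to the chain that Lemma \ref{lem:ychain} attaches to $h$, and shift the index. This gives Definition \ref{def:carry}(i),(ii).

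If $v\in M$ vanishes on one of the lines, then a shift of $v$ is even or odd. That shift lies in $I$, so $v\in I$ because $\varpi(0)\neq0$. Now let $v\in M\cap L(\fa_m+z)$. Its part on the line not containing $z$ lies in $L(\fa_m)\subseteq I$. The other part is then in $M$, and so in $I$. This gives (iii).
\end{proof}

\section{The field $F$}

In this section we assume that $M$ contains no nonzero even or odd sequence. Then $r$ takes no value infinitely often. Indeed, such a value would occur at only finitely many even indices, and a shift of the first sequence in Lemma \ref{lem:level} would be odd. So for $i\in\mathbb Z$ the algebra $\G$ contains the field $K_i=\C(T^ir)$. Write $K=K_0$.

\begin{lemma}\label{lem:field}
The fields $K_i$ generate a field $F$ of degree two over $K$. We have $F=\C(r,r')$ and $KV_1=Fg\supseteq M$. The germ $g$ is invertible.
\end{lemma}
\begin{proof}
For $n\geq1$ we have $(r-s_n)w_{n+1}\in V_n+rV_n$. So $M\subseteq KV_1$. Let $\W_j$ denote the smallest $K_j$-subspace of $\G$ that contains a subspace of finite codimension in $M$. It has dimension at most two over $K_j$, and $T\W_j=\W_{j+1}$.

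Each $T^ir$ sends a subspace of finite codimension in $M$ into $M$, and so preserves $\W_j$. A nonzero polynomial in $T^ir$ acts injectively, hence bijectively, on $\W_j$. So $\W_j$ is a $K_i$-space. Therefore all the $\W_j$ equal one space $\W$. By Lemma \ref{lem:span}, $M\subseteq\W$. Thus $\W=KV_1$.

Suppose $g_k=g_{k+1}=0$ and $g_{k+2}\neq0$. Then $(r-s_1)w_2\in V_1+rV_1$ gives $r_k=s_1$. This happens for finitely many $k$, and $g$ has infinite support. Hence $(g_k,g_{k+1})\neq(0,0)$ for large $k$. So the algebra $F$ generated by the $K_i$ acts faithfully on $\W$. It is commutative and reduced. Therefore $F$ is $K$, or $K\times K$, or a quadratic extension of $K$. Also $TF=F$.

If $F=K$ then $r'$ is a M\"obius function of $r$, which has been excluded. Suppose $F\cong K\times K$. An idempotent germ fixed by $T$ is $0$ or $1$. So $T$ interchanges the two primitive idempotents, and these are the indicators of the two parities. Let $e$ be one of them. For some $p\neq0$, the element $p(r)e$ is a polynomial in the $T^ir$. It sends a subspace of finite codimension in $M$ into $M$. The image is nonzero since this subspace spans $\W$. A shift of an element of the image is even or odd, a contradiction.

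So $F$ is a quadratic extension of $K$, and $\W=Fg$. If $r'\in K$ then $K_1=K$ by degrees, so $F=K$. Thus $F=\C(r,r')$. Finally $Tg\in Fg$, so for large $k$ the equation $g_k=0$ would force $g_{k+1}=0$.
\end{proof}

Let $X$ be the curve with function field $F$, and let $\tau$ be the automorphism induced by $T$. For large $k$ the point $(r_k,r_{k+1})$ is a smooth point of the plane model of $X$. It therefore defines a point $z_k\in X$, and $z_{k+1}=\tau z_k$. Taking $\kappa=g$, we obtain a frame. Let $R$ denote the divisor of poles of $r$.

\begin{lemma}\label{lem:big}
For large $m$, $V_m$ contains a subspace $L(\fd)$ whose codimension is bounded independently of $m$.
\end{lemma}
\begin{proof}
Identify $\V$ with $F$. Let $\mathcal E$ be the sheaf of $\OO_{\PP}$-modules generated by $V_m$ inside $F$, where $\PP$ has coordinate $r$. It has rank two. Let $U_0=TV_{m-1}^0$. Consider the map $U_0\otimes\OO(-1)\to V_m\otimes\OO$ given at the point $c$ by $u\mapsto ru-cu$, and at $\infty$ by $u\mapsto u$. It is injective on every fiber. So its cokernel is a vector bundle of rank two. This bundle maps onto $\mathcal E$, and hence is isomorphic to $\mathcal E$. Since $\OO(-1)$ has no cohomology, $H^0(\mathcal E)=V_m$.

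Fix $e\geq0$ such that $r_*\OO_X(eR)$ is generated by its space $H$ of global sections. Since $F=K+Kr'$, there is a nonzero polynomial $p$ such that $p(r)H$ consists of polynomials in $r,r'$. Each of $r,r'$ sends a subspace of codimension at most three in $V_m$ into $V_m$. So there is $U\subseteq V_m$ of bounded codimension with $p(r)HU\subseteq V_m$. The $\OO_{\PP}$-module generated by $p(r)HU$ is $r_*\OO_X(\fd)$ for some $\fd$, and it lies in $\mathcal E$. Thus $p(r)U\subseteq L(\fd)\subseteq V_m$.
\end{proof}

\begin{prop}\label{prop:irr}
The above frame carries $D,\sigma$.
\end{prop}
\begin{proof}
For large $m$ choose $L(\fa_m)\subseteq V_m$ of maximal dimension. By Riemann--Roch, if $L(\fd)\cap L(\fd')$ has dimension at least two, then $L(\fd)+L(\fd')=L(\max(\fd,\fd'))$. By this, Lemma \ref{lem:big} and maximality, both $\fa_m\leq\fa_{m+1}$ and $T\fa_m\leq\fa_{m+1}$. Also $\fa_m\neq T\fa_m$ by Lemma \ref{lem:basic}(iii). So $\deg\fa_m$ is strictly increasing, while $\deg\fa_m-m$ is bounded. Thus for large $m$,
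\[
\fa_{m+1}=\fa_m+P_{m+1}=T\fa_m+Q_m
\]
with points $P_{m+1}\neq Q_m$. Comparing consecutive equations gives $P_{m+1}-Q_m=\tau^{-1}P_m-Q_{m-1}$. Hence $P_{m+1}=\tau^{-1}P_m$ and $Q_m=Q_{m-1}$. So these divisors extend to a chain.

Let $I=\bigcup_mL(\fa_m)$, which is an ideal. By maximality $L(\fa_{m+1})\not\subseteq V_m$, and this gives Definition \ref{def:carry}(i). If $\varpi(0)=0$ then $T^{-1}L(\fa_{m+1})\subseteq V_m$, against maximality. This gives (ii). If (iii) fails then $L(\fa_m+z)\subseteq V_m$ for large $m$, again against maximality.
\end{proof}

\section{The set $\Sigma$}

Fix the frame from Proposition \ref{prop:lines} or \ref{prop:irr}. In this section we measure the difference between $M$ and $I$.

For $z\in X$ let $n(z)$ be the least integer $n\geq0$ such that each $v\in M$ has $\ord_zv\geq-\fa_m(z)-n$ for large $m$. Since $M/I$ has finite dimension, $\fn=\sum_zn(z)z$ is a divisor. Let $\Sigma$ denote its support. Define
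\[
\fb_m=\fa_m+\fn,\qquad\Mb=\bigcup_mL(\fb_m),\qquad J=\Mb/I,\qquad E=M/I,\qquad\delta=\dim J/E.
\]

\begin{lemma}\label{lem:Sigma}
The divisor $\fn$ is $\tau$-invariant. The set $\Sigma$ consists of periodic points, and contains neither $Q$ nor any $P_m$ nor any pole of $r$.
\end{lemma}
\begin{proof}
Since $\varpi(0)\neq0$ we have $M=TM+I$. By this and (\ref{eq:chain}), $n(z)=n(\tau z)$ for $z\neq Q$, and $n(Q)=\max(0,n(\tau Q)-1)$. So $n$ is nondecreasing along orbits. It has finite support, so $\Sigma$ consists of periodic orbits on which $n$ is constant. Hence $Q\notin\Sigma$. If $P_m$ is periodic then $\fa_j(P_m)\to\infty$, so $n(P_m)=0$.

By Lemma \ref{lem:basic}(iv) we have
\begin{equation}\label{eq:onto}
M=M^0+I=TM^0+I.
\end{equation}
So for $z\in\Sigma$ some $v\in TM^0$ has the least order at $z$ that occurs in $M$. Since $rv\in M$, the function $r$ has no pole at $z$.
\end{proof}

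Thus $\{\fb_m\}$ is a chain. For large $m$ we have $V_m\subseteq L(\fb_m)$ and $\dim L(\fb_m)=m+1+\delta$. Moreover $J=\bigoplus_{z\in\Sigma}J_z$, where $J_z$ is the space of jets at $z$. It is a cyclic module of length $n(z)$ for the local ring $\OO_z$. The subspace $E$ is stable under $T^{\pm1}$. By (\ref{eq:onto}) it is stable under $r$, and hence under $r'$. By Definition \ref{def:carry}(iii),
\begin{equation}\label{eq:nosub}
\text{$E$ contains no nonzero $\OO_z$-submodule of any $J_z$.}
\end{equation}

\begin{lemma}\label{lem:glue}
If $\Sigma=\emptyset$ then $\delta=0$. Otherwise one of the following holds.
\begin{enumerate}
\item[{\rm (i)}] $X$ is a line, $\fn=[0]+[\infty]$, $r(0)=r(\infty)$, and $\delta=1$. The space $E$ is spanned by a vector with both coordinates nonzero.
\item[{\rm (ii)}] $X$ is a line, $\fn=2[\omega]$, $r$ is ramified at $\omega$, and $\delta=1$. The space $E$ is spanned by a generator of $J_\omega$.
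\item[{\rm (iii)}] $X$ is two lines, and $\Sigma$ is partitioned into pairs $z\in X_0$, $z'\in X_1$ with $r(z)=r(z')$ and $n(z)=n(z')$. The space $E$ is a direct sum over the pairs, and each summand projects bijectively onto $J_z$ and onto $J_{z'}$. Moreover $\delta=\sum_{z\in X_0}n(z)\leq2$. If $n(z)=2$ then $r$ has degree one on both lines.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota=(r,r'):X\to\PP\times\PP$. The joint generalized eigenspaces of $r,r'$ decompose $E$ according to the points of $\iota(\Sigma)$. Let $E'$ be one summand. If $\iota$ is an immersion at $z\in\Sigma$, then the polynomials in $r,r'$ induce all of $\OO_z$ on $J_z$. So by (\ref{eq:nosub}), $E'$ cannot be supported at such a $z$ alone.

Suppose that $E'$ is supported at two points $z,z'$, at which $\iota$ is an immersion, and that the two branches meet with multiplicity $e$. The kernel of $E'\to J_z$ is an $\OO_{z'}$-submodule, so it is zero. The image is an $\OO_z$-submodule that contains a generator. So $E'\to J_z$ is bijective, and likewise for $z'$. Some polynomial in $r,r'$ kills $J_{z'}$ and has order $e$ at $z$. It must kill $E'$, so $n(z)\leq e$.

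Let $X$ be two lines. Then $\iota$ embeds each line. If $r$ is constant on $X_1$, the two images have intersection number one. Otherwise they are graphs of M\"obius maps. These graphs are distinct since there is no nondegenerate bilinear relation, and their intersection number is two. This gives (iii).

Let $X$ be irreducible. It is a line since $\Sigma\neq\emptyset$, and $r$ has degree two. If $\Sigma=\{0,\infty\}$ and $r(0)=r(\infty)$, then $r$ is unramified at both points. The two branches have slopes $q$ and $q^{-1}$, so $e=1$ and (i) holds.

Otherwise $r$ is ramified at each point of $\Sigma$. In the multiplicative case, $r$ is not a M\"obius function of $\xi^2$, since $r'\notin\C(r)$. So $r$ is not ramified at both $0$ and $\infty$. Thus $\Sigma=\{\omega\}$ in either case, and
\[
r-r(\omega)=\frac{t^2}{a_0+a_1t+a_2t^2},\qquad a_0\neq0.
\]
In the multiplicative case $a_1\neq0$. In both cases $r'-r(\omega)-q_\omega^2(r-r(\omega))$ has order exactly three at $\omega$. So the polynomials in $r,r'$ induce all of $t^2\OO_\omega$. By (\ref{eq:nosub}) we get $t^2E=0$, and $E$ meets the socle of $J_\omega$ trivially. This gives (ii).
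\end{proof}

\section{The initial terms}

So far the frame describes only germs. We now show that it describes every entry.

\begin{lemma}\label{lem:down}
We have $g\in L(\fb_0)$, and $P_m\neq Q$ for $m\geq1$.
\end{lemma}
\begin{proof}
Suppose that $m\geq0$ and $V_m\subseteq L(\fb_m)$. If $P_{m+1}=Q$ then $L(\fb_m)$ is $T$-stable and contains $g$, contradicting Lemma \ref{lem:basic}(iii). So $P_{m+1}\neq Q$. For $m\geq1$ this gives
\[
TV_{m-1}\subseteq L(\fb_m)\cap L(T\fb_m)=L(\fb_m-Q)=TL(\fb_{m-1}).
\]
Now use downward induction on $m$.
\end{proof}

Let $\fd$ be an effective divisor supported away from $\Sigma$. Write $V_m(-\fd)=V_m\cap L(\fb_m-\fd)$. For large $m$ this has codimension $\deg\fd$ in $V_m$, because $L(\fa_m)\subseteq V_m$. In particular $TV_{m-1}=V_m(-Q)$. As before, $R$ denotes the divisor of poles of $r$.

\begin{lemma}\label{lem:eval}
The following hold.
\begin{enumerate}
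\item[{\rm (i)}] $R=Q+z_{-1}$ if $\deg R=2$, and $R=Q$ if $\deg R=1$.
\item[{\rm (ii)}] For large $m$ and all $k\geq0$, $\{v\in V_m\,|\,v_k=0\}=V_m(-z_k)$.
\item[{\rm (iii)}] For $k\geq0$, the point $z_k$ is neither $Q$ nor any $P_m$ with $m\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be large. We first find $z^*\notin\Sigma$ with $V_m^0=V_m(-z^*)$. Since $SV_{m-1}^0\subseteq V_m$, we have $TV^0_{m-1}\subseteq V_m(-R)$.

Suppose $\deg R=2$. Then equality holds, by dimensions. So $V_m(-R)\subseteq V_m(-Q)$, which forces $R=Q+Q'$ for some point $Q'$. Applying $T^{-1}$ gives the claim with $z^*=\tau Q'$.

Suppose $\deg R=1$. Then $r$ is a constant $c\neq0$ on $X_1$, and $(r-c)(r'-c)=0$ is a bilinear relation. By Lemma \ref{lem:bil}, $SV_{m-1}\subseteq V_m^0$. Equality holds by dimensions, so $V_m^0=rV_m(-Q)$. Hence $R=Q$, and $V_m^0\subseteq L(\fb_m-z^*)$ where $z^*$ is the zero of $r$. By (\ref{eq:onto}), $z^*\notin\Sigma$. This gives the claim.

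Now $v_k$ is entry $0$ of $T^kv$. If $Q=\tau^jz^*$ with $j\geq0$, then (\ref{eq:chain}) shows that $v_{j+1}=0$ for all $v\in M$, which is false. So by (\ref{eq:chain}), for $v\in V_m$ and $k\geq0$ we have $v_k=0$ if and only if $v\in V_m(-\tau^kz^*)$. For fixed $m$ and large $k$, we also have $v_k=0$ if and only if $v\in V_m(-z_k)$, by the definition of a frame. Since $L(\fa_m)$ separates points, $z^*=z_0$. This proves (i), (ii) and $z_k\neq Q$.

Finally, if $P_m=z_k$ with $m\geq1$ and $k\geq 0$, then $P_{m+k}=z_0$. Since $g\in L(\fb_0)$, part (ii) gives $g_0=0$, which is false.
\end{proof}

By Lemma \ref{lem:eval}, for $k\geq0$ the functional $v\mapsto v_k$ on $M$ has a unique extension to $\Mb$ that kills the elements with $\ord_{z_k}v>-\fb_0(z_k)$. In this way each $v\in\Mb$ is represented by a sequence.

\begin{lemma}\label{lem:true}
Let $k\geq0$ and $v,\tilde v\in\Mb$. Then $(Tv)_k=v_{k+1}$. If $av=\tilde a\tilde v$, where $a,\tilde a\in F$ are regular at $z_k$, then $a(z_k)v_k=\tilde a(z_k)\tilde v_k$. Moreover $r_k=r(z_k)$.
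\end{lemma}
\begin{proof}
The first assertion follows from the uniqueness of the extension. For the second, the order of $a(z_k)v-\tilde a(z_k)\tilde v$ at $z_k$ exceeds $-\fb_0(z_k)$. For the third, $r$ is regular at $z_k$ by Lemma \ref{lem:eval}. Apply the second assertion to $v=Tw_{k+1}$ and $\tilde v=rv\in M$, noting that $v_k\neq0$.
\end{proof}

\section{The classification}

We will use the following remark twice. Suppose that $y\in L(\fb_{-\delta})$ and $g\in\C[T]y$. Then the shifts of $y$ are linearly independent, so $\Mb=\C[T]y$ by dimensions. Hence, up to a scalar,
\begin{equation}\label{eq:pi}
g=\pi(T)y,\qquad\text{where $\pi$ is the characteristic polynomial of $T$ on $J/E$.}
\end{equation}

\begin{prop}\label{prop:one}
If $X$ is irreducible then {\rm (II)}, {\rm (III)} or {\rm (IV)} holds.
\end{prop}
\begin{proof}
{\it Genus one.} Here $\Sigma=\emptyset$ and $\deg\fb_0=1$. Write $X$ as a quotient of $\C$, with $z_k=k\eta$. We have $\dv g=Z-\fb_0$ for a point $Z$, and so
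\[
\dv(Tg/g)=\tau^{-1}Z-Z+Q-P_1.
\]
By Abel's theorem $Q=P_0$. Write $Z=-\alpha\eta$ and $Q=-\beta\eta$. The sequence $\br{k+\alpha}/\br{k+\beta}$ has a shift ratio with the same divisor. So after a rescaling it has the same germ as $g$. Given $k\geq 0$, pick a large $j$. Then $g/T^jg$ is regular at $z_k$, so Lemma \ref{lem:true} shows that the two sequences agree at $k$. The function $r$ has poles $Q,z_{-1}$ and vanishes at $z_0$. So its other zero is $P_1$. This gives (IV).

{\it Genus zero.} The divisor $\fb_{-\delta}$ has degree zero; let $y$ span $L(\fb_{-\delta})$. The function $\varphi=Ty/y$ has divisor $Q-P_{1-\delta}$. Write $\varphi=A/B$, where $A$ has zero $Q$ and $B$ has zero $P_{1-\delta}$. By Lemmas \ref{lem:eval} and \ref{lem:true}, we have $B(\xi_k)y_{k+1}=A(\xi_k)y_k$ for $k\geq0$, the nonvanishing conditions of Section \ref{sec:fam} hold, and $r$ has the form given in (II). If $\delta=0$ then $g$ is a multiple of $y$, and (II) holds.

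Let $\delta=1$. Write the elements of $\Mb$ as $fy$. Then $J$ is the space of jets of $f$ along $\fn$, and $T$ acts by $f\mapsto\varphi\cdot(f\circ\tau)$. In Lemma \ref{lem:glue}(i), the stability of $E$ gives $\varphi(0)=\varphi(\infty)$. In Lemma \ref{lem:glue}(ii) with an additive grid, it gives $\varphi\equiv\varphi(\infty)\pmod{t^2}$. In both cases $\varphi$ is constant. In Lemma \ref{lem:glue}(ii) with a multiplicative grid, we may assume $\omega=0$ by inverting $q$. Then $T$ acts on $J/E$ as $q\varphi(0)$.

Suppose that $\varphi$ is not constant. Then we are in the last case, and $y,Ty$ span $L(\fb_0)$. Rescale so that $\varphi(0)=1$. By (\ref{eq:pi}), $g=(T-q)y$. The ramification of $r$ at $0$ determines $C$ up to a scalar, and (III) holds.

Suppose that $\varphi$ is constant, and rescale so that $y=1$. Since $y\notin M$, the map $T$ acts on $J/E$ as the identity. This excludes the last case. Now $g$ is a M\"obius function with pole $Q=P_0$, and this point is not fixed since $P_1\neq Q$. The function $g$ does not vanish on $\Sigma$, because its jet generates $E$ under $T$. So $g_k$ is a multiple of $\br{k+\alpha}/\br{k+\beta}$, where $\br{x}$ is $\sinh\eta x$ with $q=e^{2\eta}$, or $x$. The condition on $r$ in Lemma \ref{lem:glue} makes $P_1$ the zero of $C$. So (IV) holds.
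\end{proof}

\begin{prop}\label{prop:two}
If $X$ is two lines then {\rm (V)}, {\rm (VI)} or {\rm (VII)} holds.
\end{prop}
\begin{proof}
The function $r$ has a pole on $X_0$, while $z_{-1}\in X_1$. By Lemma \ref{lem:eval}, $Q\in X_0$, and the restrictions $\rho_0,\rho_1$ of $r$ to $X_0,X_1$ have the form given in (V).

Let $d_m$ be the degree of $\fb_m$ on $X_0$ minus its degree on $X_1$. By (\ref{eq:chain}), $d_m=d_{m-1}\pm1=1-d_{m-1}$. So $d_m\in\{0,1\}$. Hence $\fb_{-\delta}$, $\fb_{1-\delta}$, $\fb_{2-\delta}$ have bidegrees $(0,-1)$, $(0,0)$, $(1,0)$. Let $y$ span $L(\fb_{-\delta})$. Then $y$ is even, and $\varphi=T^2y/y$ has divisor $Q-P_{2-\delta}$ on $X_0$. As before, $\varphi=A/B$ and $y$ satisfies the recurrence in (V).

Write the elements of $\Mb$ as $fy+\tilde f\,Ty$. Then $J$ consists of jets of pairs $(f,\tilde f)$, and
\[
T(f,\tilde f)=(\varphi\cdot(\tilde f\circ\tau),\;f\circ\tau).
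\]
Over a fixed point $\omega$, the map $T$ acts on constant terms by
$\Gamma=\left(\begin{smallmatrix}0&\varphi(\omega)\\1&0\end{smallmatrix}\right)$,
and on multiples of $t$ by $q_\omega\Gamma$. Since $\Sigma$ is $\tau$-stable, Lemma \ref{lem:glue}(iii) leaves three possibilities.

(a) Each pair lies over one fixed point $\omega$ and has $n=1$. We include $\Sigma=\emptyset$ here. Then $\rho_0(\omega)=\rho_1(\omega)$. The summand of $E$ is an eigenline of $\Gamma$, spanned by $(-c_\omega,1)$ with $c_\omega^2=\varphi(\omega)$. It contributes the eigenvalue $c_\omega$ to $J/E$.

(b) There are two pairs, each joining $0$ on one line to $\infty$ on the other. Then $\rho_0(0)=\rho_1(\infty)$ and $\rho_0(\infty)=\rho_1(0)$. Each summand of $E$ is $T^2$-stable, so $\varphi(0)=\varphi(\infty)$. Thus $\varphi$ is constant.

(c) There is one pair, over $\omega$, and $n=2$. Then $\rho_0(\omega)=\rho_1(\omega)$, and $E$ is spanned by a vector $u$ and $(r-\rho_0(\omega))u$. The constant terms of $u$ form an eigenvector of $\Gamma$, say $(-c,1)$. The second vector is $(-c\dot\rho_0,\dot\rho_1)t$, where the dot denotes the $t$-derivative at $\omega$. It is also an eigenvector, so $\dot\rho_1=\epsilon\dot\rho_0$ with $\epsilon=\pm1$. The eigenvalues of $T$ on $J/E$ are $c$ and $\epsilon q_\omega c$. For a multiplicative grid we may assume $\epsilon=1$. Indeed, replacing $q$ by $-q$ changes the sign of the coordinate on $X_1$.

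Suppose that $\varphi$ is not constant. Then $y,\ldots,T^\delta y$ span $L(\fb_0)$, so (\ref{eq:pi}) applies. In case (c) with an additive grid and $\epsilon=-1$, we would have $g=(T^2-c^2)y$. Then $g$ is even and $I=M$, contradicting $\Sigma\neq\emptyset$. The remaining cases give (V).

Suppose that $\varphi$ is constant. By Lemma \ref{lem:down}, $\delta=2$ and $Q=P_0$, and $Q$ is not periodic. Rescale so that $y$ is the indicator of the even integers. The span of $y,Ty$ meets $M$ trivially, so $T$ has eigenvalues $1,-1$ on $J/E$. Since $g\in L(\fb_0)$, it is a constant $\nu$ on $X_1$, and on $X_0$ it is a nonconstant M\"obius function $f$ with pole $Q$. The jet of $g$ generates $E$ under $T$, so $\nu\neq0$.

In case (a), $f(0)=-f(\infty)=\pm\nu$. The conditions on $\rho_0,\rho_1$ then give (VII). In case (b), $T$ interchanges the two summands of $E$, so $f(0)f(\infty)=\nu^2$. The conditions on $\rho_0,\rho_1$ then give (VI) with $\br{x}=\sinh\eta x$. In case (c) we have $\epsilon q_\omega=-1$, so the grid is additive and $\epsilon=-1$. Also $f(\infty)=\pm\nu$. After a rescaling, $\nu=1$ and
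\[
f=\frac{\xi+\alpha}{\xi+\beta},\qquad\rho_0=\frac{\xi}{\xi+\beta},\qquad\rho_1=\frac{\xi+\beta+1}{\xi+1}.
\]
This is (VI) with $\br{x}=x$.
\end{proof}

\begin{thm}\label{thm:main}
Let $D$ denote an umbral derivative and let $\sigma$ be $D$-classical. Assume that $\sigma$ is positive-definite, or that $D$ is nonrepeating. Then $D,\sigma$ is in the list of Definition \ref{def:fam}.
\end{thm}
\begin{proof}
By Proposition \ref{prop:pos}, $D$ is nonrepeating in either case. If there is a nondegenerate bilinear relation, use Proposition \ref{prop:bil}. Otherwise the pair is carried by the frame from Proposition \ref{prop:lines} or \ref{prop:irr}. Now use Propositions \ref{prop:one} and \ref{prop:two}.
\end{proof}

\section{The converse}\label{sec:conv}

We now assume only that $D$ is an umbral derivative and $\sigma$ is regular.

\begin{lemma}\label{lem:suff}
Take a frame with $r\in F$, and a chain $\{\fb_m\}$. Let $\fn$ be an effective $\tau$-invariant divisor that avoids $Q$ and the $P_m$. Let $J$ be the space of jets along $\fn$ of the elements of $\bigcup_mL(\fb_m)$, and let $E\subseteq J$ have codimension $\delta$. Assume the following.
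\begin{enumerate}
\item[{\rm (i)}] $\kappa$ is a sequence with no zero entry. For each $j$ there is $a_j\in F$, regular at all $z_k$ with $k\geq0$, such that $g_{k+j}=a_j(z_k)\kappa_k$ for $k\geq0$. Also $r_k=r(z_k)$ for $k\geq 0$.
\item[{\rm (ii)}] The divisor of poles of $r$ is at most $Q+z_{-1}$.
\item[{\rm (iii)}] $g\in L(\fb_0)$, and $\dim L(\fb_m)=m+1+\delta$ for large $m$.
\item[{\rm (iv)}] $E$ contains the jet of $g$ and is stable under $T$ and $r$.
\end{enumerate}
Then $SV_m^0\subseteq V_{m+1}$ for all $m$.
\end{lemma}
\begin{proof}
Let $V'_m$ consist of the elements of $L(\fb_m)$ whose jet lies in $E$. Then $V_m\subseteq V'_m$, with equality for large $m$ by dimensions. If $v\in V'_m$ then $v\in M$, and $T^iv\in V_{m+i}$ for large $i$. So equality holds for all $m\geq0$.

Let $v\in V_m^0$. Since $g_0\neq0$ we have $\fb_m(z_0)\geq0$. So $v\in L(\fb_m-z_0)$ by (i). Hence $Tv\in L(\fb_{m+1}-Q-z_{-1})$, and $rTv\in V'_{m+1}=V_{m+1}$ by (ii) and (iv). By (i) this holds for sequences as well as germs.
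\end{proof}

\begin{thm}\label{thm:conv}
Let $D,\sigma$ be in the list of Definition \ref{def:fam}, and assume that $\sigma$ is regular. Then $\sigma$ is $D$-classical if and only if $\tilde\sigma$ is regular.
\end{thm}
\begin{proof}
By Lemma \ref{lem:crit}, it suffices to exhibit the data of Lemma \ref{lem:suff} for (II)--(VII).

{\it Families {\rm (II), (III), (V)}.} Put $y=g$ in (II). Take $\kappa=Ty$ on one line in (II) and (III), and $\kappa=Ty+T^2y$ on two lines in (V). Condition (i) follows from the recurrence and the nonvanishing conditions on $A,B$. Let $\delta$ be $0$, $1$, $\deg\pi$ respectively. Take $\fb_m=\fc_{m+\delta}$, with $\fc_m$ from Lemma \ref{lem:ychain}. Then (ii) and (iii) hold. In (II) take $\fn=0$.

In (III) take $\fn=2[0]$. On $J$ the map $T$ has eigenvalues $1,q$, and $r$ acts as the identity. Let $E=(T-q)J$.

In (V) let $\fn$ have multiplicity $n_\omega$ at both points over $\omega$. If $n_\omega=1$, let the part of $E$ over $\omega$ be spanned by $(-c_\omega,1)$. If $n_\omega=2$, let it be the sum of the generalized eigenspaces of $T$ for $-c_\omega$ and $-q_\omega c_\omega$. This space has dimension two, and is spanned by $(-c_\omega,1)t$ and a vector with constant terms $(-c_\omega,1)$. In both cases $E$ is $r$-stable by the condition on $\rho_0-\rho_1$. Also $\pi(T)J\subseteq E$.

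{\it Family {\rm (IV)}, elliptic case.} Let $X$ be the elliptic curve, with $z_k=k\eta$. Take $\kappa_k=\br{k+\alpha+\varepsilon}/\br{k+\beta+\varepsilon}$ with $\varepsilon$ generic. Let $Q=P_0=-\beta\eta$, let $\fb_0$ be the point $-\alpha\eta$ minus $\dv g$, and let $\fn=0$.

{\it The remaining cases.} Take $\kappa=1$, and let $\fb_0=P_0=Q$ be the pole of $g$. In (IV) let $\fn$ be $[0]+[\infty]$ or $2[\infty]$, according as $\br{x}$ is $\sinh\eta x$ or $x$. Then $T$ and $r$ act on $J$ as scalars, and we let $E$ be spanned by the jet of $g$. In (VI) and (VII) we have $\delta=2$. Write $f,\tilde f$ for the restrictions of a function to $X_0,X_1$. Then $E$ is defined by the following equations, which also indicate $\fn$:
\begin{align*}
&\text{(VI), $\br{x}=\sinh\eta x$:}&&f(0)=\lambda\tilde f(\infty),\qquad\tilde f(0)=\lambda f(\infty),\qquad\text{where }\lambda=e^{\eta(\beta-\alpha)};\\
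&\text{(VI), $\br{x}=x$:}&&f(\infty)=\tilde f(\infty),\qquad\frac{d(f+\tilde f)}{dt}(\infty)=(\alpha-\beta)f(\infty);\\
&\text{(VII):}&&f(0)=-\tilde f(0),\qquad f(\infty)=\tilde f(\infty).
\end{align*}
In each case $g$ satisfies the equations, and $T$ interchanges the jets of $f$ and $\tilde f$. So $E$ is $T$-stable. It is $r$-stable because, in the three cases respectively,
\begin{gather*}
\rho_0(0)=\rho_1(\infty)\text{ and }\rho_0(\infty)=\rho_1(0);\qquad\rho_0\equiv1-\beta t\text{ and }\rho_1\equiv1+\beta t\pmod{t^2};\\
\rho_0(0)=\rho_1(0)\text{ and }\rho_0(\infty)=\rho_1(\infty).\qedhere
\end{gather*}
\end{proof}

\section{Comments}

Here is a member of family (VI). For $m>0$ let
\[
\sigma(f)=\frac12\int_{-1}^1f(x)\,dx+mf(1).
\]
Let $\mu_k=k/(k+1)$ for even $k$, and $\mu_k=1$ for odd $k$. A direct computation of moments shows that the companion is a positive multiple of
\[
f\mapsto\frac{1+m}{2}\int_{-1}^1f(x)x^2\,dx+mf(1).
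\]
So the Legendre weight with one added endpoint mass is $D$-classical, for an operator $D$ that does not depend on the mass.

The elliptic case of (IV) is never positive-definite. For a positive-definite functional, $g_{2j+2}/g_{2j}$ is strictly increasing in $j$. In the elliptic case this ratio is the value of an elliptic function at $z_{2j}$, and these points return arbitrarily close to $z_0$. Consequently, if $D$ admits a positive-definite classical functional, then after a rescaling $r$ has the form displayed in (II) or (V).

We end with two questions that our argument leaves open.

\begin{prob}
Find the $D$-classical functionals when $D$ is repeating. By Proposition \ref{prop:pos}, none of them is positive-definite.
\end{prob}

\begin{prob}
Solve Hahn's problem for an operator that lowers a Newton basis with arbitrary nodes, in place of the monomial basis.
\end{prob}

\begin{thebibliography}{99}

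\bibitem{ATV} M.~Artin, J.~Tate, M.~Van den Bergh. Some algebras associated to automorphisms of elliptic curves. In: {\it The Grothendieck Festschrift I}, Birkh\"auser, 1990.

\bibitem{BCZ} C.~Bachoc, A.~Couvreur, G.~Z\'emor. Towards a function field version of Freiman's theorem. {\it Algebr. Comb.} 1 (2018).

\bibitem{BG} Y.~Ben Cheikh, M.~Gaied. Characterization of the Dunkl-classical symmetric orthogonal polynomials. {\it Appl. Math. Comput.} 187 (2007).

\bibitem{BC} S.~Bockting-Conrad. Two commuting operators associated with a tridiagonal pair. {\it Linear Algebra Appl.} 437 (2012).

\bibitem{Chi} T.~S.~Chihara. {\it An Introduction to Orthogonal Polynomials}. Gordon and Breach, 1978.

\bibitem{ES} Y.~Esstafa, R.~Sfaxi. Hahn-type orthogonality for the resolvent delta operator $D(I-D)^{-1}$. arXiv:2609.31805.

\bibitem{Hahn35} W.~Hahn. \"Uber die Jacobischen Polynome und zwei verwandte Polynomklassen. {\it Math. Z.} 39 (1935).

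\bibitem{Hahn49} W.~Hahn. \"Uber Orthogonalpolynome, die $q$-Differenzengleichungen gen\"ugen. {\it Math. Nachr.} 2 (1949).

\bibitem{Har} R.~Hartshorne. {\it Algebraic Geometry}. Springer, 1977.

\bibitem{KLS} R.~Koekoek, P.~A.~Lesky, R.~F.~Swarttouw. {\it Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}. Springer, 2010.

\bibitem{KS} H.~L.~Krall, I.~M.~Sheffer. On pairs of related orthogonal polynomial sets. {\it Math. Z.} 86 (1965).

\bibitem{Ter} P.~Terwilliger. Double lowering operators on polynomials. {\it SIGMA} 17 (2021), 009.

\bibitem{VZ} L.~Vinet, A.~Zhedanov. A `missing' family of classical orthogonal polynomials. {\it J. Phys. A} 44 (2011), 085201.

\bibitem{Zhe} A.~Zhedanov. Umbral ``classical'' polynomials. {\it J. Math. Anal. Appl.} 420 (2014).

\end{thebibliography}

\end{document}
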